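\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbb{I}}

\begin{document}

\title{\Large\bf Complete condition for the CP phase\\ in magnetized orbifold models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which phases of Higgs vacuum expectation values (VEVs) lead to the Kobayashi-Maskawa phase in three-generation magnetized $T^2/Z_2$ models.
This phase is known to be absent at $\tau=\omega=e^{2\pi i/3}$ when the VEV phases follow the $T$ charges.
We replace this sufficient condition by a necessary and sufficient one, valid for every $\tau$, every Higgs basis, and all fluxes, Scherk-Schwarz phases and parities.
A pattern of VEV phases gives no CP phase, whatever the magnitudes, if and only if two things hold in some basis.
The three quark kinetic matrices are real, and, up to an overall phase, the imaginary part of each mass matrix is proportional to the right-handed kinetic matrix.
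In the standard model of this class, with five Higgs pairs, the $T$-charge pattern is one member of a five-parameter family.
At $\tau=\omega$, exactly 1392 of the 4096 quark backgrounds admit no CP-conserving pattern at all.
The same analysis shows that exactly 240 models with a single Higgs pair violate CP at $\tau=\omega$, with no adjustable phase.
\end{abstract}

\section{Introduction}

The Kobayashi-Maskawa (KM) phase is a free parameter of the Standard Model, but it may be calculable in theories with extra dimensions.
There, four-dimensional CP can be part of the higher dimensional Lorentz symmetry \cite{SW,DLM}, and the background decides whether it is broken.

On a torus, CP acts on the complex structure modulus as $\tau\to-\tau^*$.
In modular flavor models \cite{Feruglio} it combines with the modular group, and it is unbroken on the imaginary axis and on the boundary of the fundamental domain \cite{BNTV,NPPT,KSTTTU}.
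The fixed point $\tau=\omega=e^{2\pi i/3}$ lies on this boundary.
Since this point is statistically favored in flux vacua \cite{IKO}, one would like to know how a KM phase can arise there.

Kikuchi, Kobayashi, Tanimoto and Uchida \cite{KKTU} proposed an answer based on the multiple Higgs modes of magnetized orbifold models \cite{CIM,AKO,AFKMNS}.
They showed that the KM phase is absent at $\tau=\omega$ if the phases of the Higgs vacuum expectation values (VEVs) follow the $T$ charges.
They also gave numerical examples, in a model with five Higgs pairs, where other phases produce a realistic Jarlskog invariant.
On this basis they proposed the $T$-charge pattern as the reference for CP violation, and they asked whether $T$ can be broken in another way.
(See Ref.~\cite{review} for a review.)
Their condition is sufficient for CP conservation.
Its converse has not been established, and it does not apply to backgrounds without the $T$-symmetry.

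Several works bear on these questions.
Rank-one VEV directions were studied in Refs.~\cite{KKOU,HKKU}, and Yukawa textures were classified in Ref.~\cite{KKMNU}.
CP violation by several moduli was studied in Refs.~\cite{KKN,HKNO}.
Scherk-Schwarz (SS) phases are known to break the modular group \cite{KKU,KMNNU}.
Kobayashi, Nishiwaki and Tatsuta \cite{KNT} computed the Jarlskog invariant numerically in sample models with SS phases, including models with one Higgs pair at ${\rm Im}\,\tau=1$.
They found it to be nonzero at non-integer ${\rm Re}\,\tau$.
Real mixing matrices enforced by symmetries of multi-Higgs models are discussed in Ref.~\cite{BCK}.
To our knowledge, no necessary and sufficient condition on the VEV phases has been given, and no classification at the fixed point.

In this paper we give both.
We find all patterns of VEV phases that make the Jarlskog determinant vanish identically, without assuming that a symmetry is responsible.
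Such patterns can exist only if one invariant $\Delta$ of the quark kinetic matrices vanishes.
We then decide whether $\Delta$ vanishes at $\tau=\omega$ for every three-generation background on $T^2/Z_2$.

The paper is arranged as follows.
In section 2, we state and derive the general condition.
In section 3, we show that it covers the magnetized orbifold models, apply it to the model of Ref.~\cite{KKTU}, and carry out the classification at $\tau=\omega$.
We conclude in section 4.

\section{CP and phase patterns}

This section uses only one algebraic property of the mass matrices.
We show in section 3.1 that all three-generation $T^2/Z_2$ models with multiple Higgs modes have this property.

\subsection{Condition for CP conservation}

Let $U$ be the three-dimensional space of quadratic forms in two variables $s,t$.
We label the three generations of each of $Q$, $u$ and $d$ by a basis of $U$.
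We assume that the mass matrices are the bilinear forms
\begin{align}
m(p,p')=v(pp'),\qquad p,p'\in U,
\label{eq:hankel}
\end{align}
where $v$ is an arbitrary linear functional on quartic forms, determined by the Higgs VEVs.
In the basis $s^2,st,t^2$ these are the Hankel matrices $m_{ij}=v_{i+j}$.
They form a five-dimensional space $\cM$ of symmetric matrices, with the following properties.
\begin{itemize}
\item[(a)] For $p\neq0$, the map $m\mapsto m(p,\cdot)$ sends $\cM$ onto the dual space $U^*$, because multiplication by $p$ is injective.
(Such spaces are called 1-generic \cite{Eisenbud}.)
\item[(b)] Evaluation at a point $x\in\mathbb{CP}^1$ gives a rank-one matrix $m_x=\psi_x\psi_x^T\in\cM$.
These matrices span $\cM$, and any three distinct $\psi_x$ are linearly independent.
\item[(c)] The cubic $\det m=v_4(v_0v_2-v_1^2)-(v_0v_3^2-2v_1v_2v_3+v_2^3)$ is irreducible, since it is linear in $v_4$ with coprime coefficients.
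\end{itemize}

The mass terms are $Q^Tm_uu+Q^Tm_dd$.
The kinetic terms are given by positive Hermitian matrices $G_Q,G_u,G_d$, which are arbitrary in this section.
A change of basis of $U$ acts as $m\to P^TmP$ and $G\to P^\dagger GP$.
In a basis with $G_Q=\one$, the squared mass matrices of the left-handed quarks are
\begin{align}
h_f=m_f\,G_f^{-1}\,\bar m_f,\qquad f=u,d .
\end{align}
The KM phase is absent if and only if $\det[h_u,h_d]=0$.
This holds if and only if a unitary change of basis makes both $h_u$ and $h_d$ real \cite{Jarlskog,BBG}.

Choose any basis of Higgs modes, fix the phase of each VEV modulo $\pi$, and let the magnitudes vary.
Then $m_f$ runs over a real subspace $R_f\subset\cM$ that spans $\cM$ over $\mathbb{C}$.
We call any pair $(R_u,R_d)$ of such subspaces a \emph{phase pattern}.
The $T$-charge pattern of Ref.~\cite{KKTU} is an example.
We call a pattern \emph{CP-conserving} if $\det[h_u,h_d]=0$ on all of $R_u\times R_d$.
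In any other pattern the KM phase is present for all magnitudes outside the zero set of one nonzero polynomial.

Our main result is the following.
\begin{quote}
{\it A phase pattern is CP-conserving if and only if there are a basis of $U$ and phases $\chi_u,\chi_d$ such that}
\begin{align}
G_Q,\ G_u,\ G_d\ \text{ are real},\qquad
{\rm Im}\,(e^{-i\chi_f}m)\in\mathbb{R}\,G_f\quad\text{for all } m\in R_f .
\label{eq:main}
\end{align}
\end{quote}

Sufficiency is immediate.
A real change of basis sets $G_Q=\one$.
If $e^{-i\chi_f}m=m_0+irG_f$ with $m_0$ and $r$ real, then
\begin{align}
h_f=(m_0+irG_f)\,G_f^{-1}\,(m_0-irG_f)=m_0G_f^{-1}m_0+r^2G_f
\end{align}
is real.
We derive necessity in section 2.2.

The first half of Eq.~(\ref{eq:main}) does not involve the VEVs.
We define
\begin{align}
C=G_uG_Q^{-1}G_d-G_dG_Q^{-1}G_u,\qquad
\Delta=\frac{\det G_Q\,|\det C|}{\det G_u\,\det G_d}.
\label{eq:Delta}
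\end{align}
The number $\Delta$ is unchanged by a change of basis and by rescaling each $G$.
(It is a normalized form of Strassen's invariant of three matrices \cite{Strassen}.)
For $G_Q=\one$ we have $C=[G_u,G_d]$.
Hence $\Delta=0$ if and only if the three kinetic matrices are real in a common basis, a condition which is symmetric in $Q,u,d$.
Thus, \emph{no CP-conserving pattern exists when $\Delta\neq0$.}

Conversely, suppose that the kinetic matrices are real.
If $\cM$ is closed under complex conjugation in this basis, its real elements give a CP-conserving pattern.
There is also such a pattern if $G_u,G_d\notin\cM$, namely
\begin{align}
R_f=\{m\in\cM:\ {\rm Im}\,m\in\mathbb{R}\,G_f\}.
\label{eq:Rf}
\end{align}
Indeed, the symmetric matrices with ${\rm Im}\,m\in\mathbb{R}G_f$ form a real space of dimension seven, whose only complex line is $\mathbb{C}G_f$.
Membership in $\cM$ imposes two real conditions.
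Therefore $R_f$ has dimension at least five and contains no complex line, so it spans $\cM$.

\subsection{Derivation of the condition}

We first need a fact about products of polynomials.
\begin{quote}
{\it Let $\nu:\cM\to U$ be linear and onto, and put $q_p(m)=m(p,\nu(m))$.
Then $q_p\neq0$ for $p\neq0$.
If $p$ and $p'$ are linearly independent, the quadratic polynomials $q_p$ and $q_{p'}$ have no common factor.}
\end{quote}

To prove it, suppose that $q_p$ vanishes on a subspace $Z\subset\cM$.
Polarization gives
\begin{align}
m(p,\nu(m'))+m'(p,\nu(m))=0,\qquad m,m'\in Z.
\label{eq:polar}
\end{align}
Assume that $\lambda:m\mapsto m(p,\cdot)$ maps $Z$ onto $U^*$.
By Eq.~(\ref{eq:polar}), $\lambda(m')=0$ implies $\nu(m')=0$.
Thus, on $Z$, $\nu$ is $\lambda$ followed by a $3\times3$ matrix, which is antisymmetric by Eq.~(\ref{eq:polar}).
Such a matrix is singular, so $\dim\nu(Z)\le2$.
For $Z=\cM$ this is a contradiction, by (a).
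That proves the first claim.

Now let $F$ be the plane spanned by $p$ and $p'$.
By the first claim, $q_p$ and $q_{p'}$ are not proportional, so a common factor would be linear.
All $q_g$ with $g\in F$ would then vanish on a hyperplane $Z=\{v(\alpha)=0\}$, where $\alpha$ is a nonzero quartic form.
Choose $g\in F$ that does not divide $\alpha$.
Multiplication by $g$ is injective modulo $\alpha$, so $m\mapsto m(g,\cdot)$ maps $Z$ onto $U^*$.
Hence $\Pi=\nu(Z)$ has dimension at most two.
Since $Z$ is a hyperplane and $\nu$ is onto, $\dim\Pi=2$, and the two-dimensional kernel $K$ of $\nu$ lies in $Z$.

Equation~(\ref{eq:polar}) with $m'\in K$ shows that $K$ annihilates all products of an element of $F$ and an element of $\Pi$.
These products therefore span at most three dimensions.
As there are no zero divisors, we have $g_1\pi_2=g_2\pi_1$ for suitable bases $g_i$ of $F$ and $\pi_j$ of $\Pi$.
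The products $g_1\pi_1$, $g_1\pi_2$ and $g_2\pi_2$ are independent, because they are in the ratio $y^2:y:1$ with $y=g_1/g_2$ nonconstant.
So $K$ is exactly their annihilator.
It follows that $m\mapsto(m(g_i,\pi_j))$ embeds the plane $Z/K$ into the symmetric $2\times2$ matrices.
Every nonzero matrix in the image has the null vector $\nu(m)$.
But the determinant is a nondegenerate quadratic form on the three-dimensional space of symmetric $2\times2$ matrices, and it cannot vanish on a plane.
This proves the second claim.

We now take a CP-conserving pattern and derive Eq.~(\ref{eq:main}).
We set $G_Q=\one$, and first assume that $R_u$ and $R_d$ have real dimension five.
In each sector there is then a unique complex-linear bijection $n:\cM\to\overline{\cM}$ with $n(m)=\bar m$ on $R_f$.
It extends $h_f$ to a matrix of quadratic polynomials on $\cM$,
\begin{align}
h_f(m)=m\,G_f^{-1}\,n(m).
\end{align}
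A polynomial identity that holds on $R_f$ holds on all of $\cM$.

\paragraph{Step 1: the masses are generically distinct.}
Suppose that the characteristic polynomial of $h_f(m)$ always has a repeated root.
Then it factorizes as $(\mu-a)^2(\mu-b)$.
Here $a$ and $b$ are rational functions of $m$, and they are quadratic polynomials because the characteristic polynomial is monic and homogeneous.
Now $a^2b=\det h_f$ is nonzero and divisible by $\det m$.
This contradicts (c).
Thus $h_f$ has distinct eigenvalues on a dense subset of $R_f$.

\paragraph{Step 2: one basis makes all $h_d$ real.}
Fix $m_u\in R_u$ such that $h_u$ has distinct eigenvalues, and take an orthonormal basis in which $h_u$ is diagonal.
With $Y=h_d(m)$, the vanishing of $\det[h_u,Y]$ reads
\begin{align}
Y_{12}Y_{23}Y_{31}=Y_{21}Y_{32}Y_{13}.
\label{eq:cycle}
\end{align}
Let $\nu(m)$ be the $j$-th column of $G_d^{-1}n(m)$.
This map is onto by (a), and the entries of the $j$-th column of $Y$ are the polynomials $q_p$ for the basis vectors $p$.
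Hence two entries in the same column are nonzero and coprime.
The same is true for rows, since $Y$ is Hermitian on $R_d$.

In particular, $Y_{12}$ is coprime to $Y_{32}$ and $Y_{13}$.
By Eq.~(\ref{eq:cycle}) it divides $Y_{21}$, so the two are proportional.
Thus $Y_{12}$ has a constant phase modulo $\pi$ on $R_d$, and so do $Y_{23}$ and $Y_{31}$.
These three phases add up to zero modulo $\pi$ by Eq.~(\ref{eq:cycle}).
A rephasing of the basis then makes $h_d(m)$ real for all $m\in R_d$, and it leaves $h_u$ diagonal.

\paragraph{Step 3: this basis is essentially unique.}
If a unitary matrix $P$ leads to a second basis in which all $h_d$ are real, then $PP^T$ commutes with all of them.
They have no common proper invariant subspace, because no matrix element $q_p$ vanishes identically.
Therefore $PP^T$ is a scalar, and $P$ is a real orthogonal matrix times a phase.
So the meaning of ``real'' found in step 2 does not depend on $m_u$.
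By step 1 and continuity, all $h_u$ are real in the same basis.
The uniqueness argument applies equally to the up sector.

\paragraph{Step 4: the form of $n$.}
We work in this basis and drop the label $f$.
With $N(m)=G^{-1}n(m)$, the matrix $mN(m)$ is symmetric on $R$, and hence on $\cM$.
Put $L_x=N(m_x)^T$.
The symmetry of $mN(m)$ for $m=m_x$ and for $m=m_x+m_y$ gives
\begin{align}
\psi_x\wedge L_x\psi_x=0,\qquad
\psi_x\wedge L_y\psi_x+\psi_y\wedge L_x\psi_y=0 .
\label{eq:wedge}
\end{align}
Wedging the second equation with $\psi_y$ shows that $L_y\psi_x$ lies in the span of $\psi_x$ and $\psi_y$.
So the map induced by $L_y$ on $\mathbb{C}^3/\mathbb{C}\psi_y$ has infinitely many eigenlines, and it is a scalar.
That is, $L_y=\ell_y\one+\psi_yb_y^T$ for a number $\ell_y$ and a vector $b_y$.

Equation~(\ref{eq:wedge}) now becomes $b_y^T\psi_x=b_x^T\psi_y$.
Using three of the $\psi_x$ as a basis, we find $b_y=B\psi_y$ with a constant matrix $B$, which must be symmetric.
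Since the $m_y$ span $\cM$, there is a linear function $\ell$ such that
\begin{align}
n(m)=GB\,m+\ell(m)\,G .
\label{eq:n}
\end{align}

\paragraph{Step 5: reality of $G$.}
The matrix $n(m)$ is symmetric.
For $m=m_x$ this says that $GB\psi_x\wedge\psi_x$ is a multiple of the fixed bivector $G-G^T$.
If it is nonzero, $\psi_x$ lies in the plane of that bivector, which happens for at most two $x$.
All other $\psi_x$ are eigenvectors of $GB$, so $GB=\kappa\one$ by (b).
Here $\kappa\neq0$, because $n$ is injective.
Thus $G^{-1}=B/\kappa$ is both symmetric and Hermitian, and $G$ is real.

On $R$, Eq.~(\ref{eq:n}) reads $\bar m=\kappa m+\ell(m)G$.
Conjugating this equation for some $m\notin\mathbb{C}G$ gives $|\kappa|=1$.
With $\kappa=e^{-2i\chi}$ we obtain ${\rm Im}(e^{-i\chi}m)\in\mathbb{R}G$, which is Eq.~(\ref{eq:main}).

\medskip
It remains to allow $\dim R_f>5$.
Fix a five-dimensional spanning subspace in each sector.
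Any nonzero $m\in R_f$ lies in another such subspace, which shares four basis vectors with the fixed one.
Exchange the two, and keep the other sector unchanged.
The real basis stays the same by step 3.
The phase $\chi_f$ stays the same modulo $\pi$, because only multiples of $G_f$ can satisfy Eq.~(\ref{eq:main}) for two different phases.
Hence Eq.~(\ref{eq:main}) holds for $m$, and the derivation is complete.

\section{CP phase on magnetized $T^2/Z_2$}

We now apply Eq.~(\ref{eq:main}) to magnetized orbifold models.
We consider the quark sector only, and impose no tadpole or anomaly conditions.

\subsection{Zero-modes and Yukawa couplings}

The orbifold has the four fixed points
\begin{align}
z_1=0,\qquad z_2=\tfrac12,\qquad z_3=\tfrac{1+\tau}{2},\qquad z_4=\tfrac{\tau}{2}.
\end{align}
A sector is specified by a flux $M>0$, two SS phases equal to $0$ or $1/2$, and a $Z_2$ parity.
Let $A\subset\{1,2,3,4\}$ be the set of fixed points around which its wave functions are odd, so that they all vanish there.
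We use two known facts \cite{AFKMNS}, which are collected in Tables 1 and 2 of Ref.~\cite{HKKU}.
For given $M$, the eight choices of SS phases and parity correspond one-to-one to the eight sets with $|A|\equiv M$ mod 2.
The number of zero-modes is $D+1$, where $M=|A|+2D$.

Let $\theta_a(z)$ be the Jacobi theta function that vanishes at $z_a$, and put
\begin{align}
\phi_a(z)=e^{i\pi z\,{\rm Im}z/{\rm Im}\tau}\,\theta_a(z),\qquad
\phi_A=\prod_{a\in A}\phi_a,\qquad s=\phi_1^2,\qquad t=\phi_2^2 .
\end{align}
(See Ref.~\cite{BDT} for such product representations.)
The functions $s$ and $t$ are even modes with $M=2$ and vanishing SS phases.
Multiplying $\phi_A$ by the forms of degree $D$ in $s,t$ gives $D+1$ independent zero-modes of the sector, and hence all of them.

Three generations require $D=2$, that is, $M=4+|A|$.
The wave functions are then $\phi_Ap$ with $p\in U$, and the kinetic matrix is
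\begin{align}
G_A(p,p')=\int d^2z\,|\phi_A|^2\,\bar p\,p' .
\end{align}
A quark background is a triple $(A_Q,A_u,A_d)$, and there are $16^3=4096$ of them.

A Yukawa coupling is an overlap integral $\int d^2z\,\psi_1\psi_2\psi_3^*$, where the product $\psi_1\psi_2$ belongs to the third sector \cite{CIM}.
This requires $D_3=D_1+D_2+|A_1\cap A_2|$.
There are two cases.

If the Higgs field is the third sector, it has $5+|A_Q\cap A_f|$ modes.
The mass matrix is the overlap of $\phi_{A_Q}\phi_{A_f}\,pp'$ with the Higgs VEV profile.
It has the form (\ref{eq:hankel}).
Every $v$ occurs, because multiplication by $\phi_{A_Q}\phi_{A_f}$ is injective.
So section 2 applies to all these multi-Higgs models, for every $\tau$.

If a quark is the third sector, then $D=0$ for the Higgs field, which has a single mode.
In this case one of the sets $A_Q,A_f$ contains the other.
We return to it in section 3.4.

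\subsection{The model with five Higgs pairs}

The model of Ref.~\cite{KKTU} has $A_Q=A_u=A_d=\emptyset$.
In the $T$-diagonal basis $G_Q=G_u=G_d=\one$.
Up to normalization, the mass matrix for the VEVs $v_0,\dots,v_4$ of the $T$ eigenmodes is \cite{KKOU,KKTU}
\begin{align}
m=\begin{pmatrix}
v_0X_0+v_4X_2 & v_1X_3+v_3X_4 & \sqrt2\,v_2X_1\\
v_1X_3+v_3X_4 & (v_0+v_4)X_1+\frac{v_2}{\sqrt2}(X_0+X_2) & v_1X_4+v_3X_3\\
\sqrt2\,v_2X_1 & v_1X_4+v_3X_3 & v_0X_2+v_4X_0
\end{pmatrix}.
\end{align}
With $q=e^{2\pi i\tau}$ and sums over $n\in\mathbb{Z}$,
\begin{gather}
X_0=\sum q^{4n^2},\qquad X_1=\tfrac12\sum q^{(2n+1)^2/4},\qquad X_2=\sum q^{(2n+1)^2},\notag\\
X_3=\sum q^{(8n+1)^2/16},\qquad X_4=\sum q^{(8n+3)^2/16}.
\end{gather}

By Eq.~(\ref{eq:main}), a pattern is CP-conserving if and only if, for some $P\in U(3)$,
\begin{align}
{\rm Im}\,(e^{-i\chi_f}P^Tm_fP)\propto\one\qquad\text{throughout }R_f,\quad f=u,d .
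\label{eq:448}
\end{align}
Symmetric unitary matrices span all symmetric matrices.
Hence $\one\notin P^T\cM P$ for generic $P$, and Eq.~(\ref{eq:Rf}) gives a pattern.
By step 3, two matrices $P$ give the same pattern only if they differ by an orthogonal matrix and a phase.
Thus, apart from $\chi_u$ and $\chi_d$, \emph{the CP-conserving patterns form a family with $9-3-1=5$ real parameters, for every $\tau$.}

For example, take $P=\one$.
The space $\cM$ is defined by
\begin{align}
m_{11}=a\,(m_{00}+m_{22})+\frac{m_{02}}{2a},\qquad
a=\frac{X_1}{X_0+X_2}=\frac{\theta_2(0|2\tau)}{2\,\theta_3(0|2\tau)} .
\end{align}
Since $\theta_3^2(0|2\tau)-\theta_2^2(0|2\tau)=\theta_4^2(0|\tau)\neq0$, we have $2a\neq1$ and $\one\notin\cM$.
So the VEVs with ${\rm Im}\,m_f\propto\one$ form a CP-conserving pattern.
At $\tau=\omega$ the number $a$ is not real, and complex conjugation does not preserve $\cM$.
The KM phase vanishes in this pattern although that conjugation is not a symmetry of the Yukawa couplings.

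Next we set $\tau=\omega$ and find all CP-conserving patterns of the kind considered in Ref.~\cite{KKTU}, namely $v^f_\ell\in e^{i(\chi_f+\delta^f_\ell)}\,\mathbb{R}$.
At this point $X_0>|X_1|>-X_2>0$, and
\begin{align}
\arg X_1=-\frac{\pi}{4},\qquad \arg X_3=-\frac{\pi}{16},\qquad \arg X_4=-\frac{9\pi}{16}.
\end{align}
When only $v_0$ is nonzero, $h_f$ is diagonal with distinct eigenvalues, and it must be real in the new basis.
Hence we may take $P={\rm diag}(1,e^{i\beta_1},e^{i\beta_2})$.
For $\ell=1,2,3$, the matrix multiplying $v_\ell$ has a zero on its diagonal, so Eq.~(\ref{eq:448}) requires it to be real.
Modulo $\pi$, this gives
\begin{align}
\delta_1-\tfrac{\pi}{16}+\beta_1&\equiv0, & \delta_1-\tfrac{9\pi}{16}+\beta_1+\beta_2&\equiv0,\notag\\
\delta_2-\tfrac{\pi}{4}+\beta_2&\equiv0, & \delta_2+2\beta_1&\equiv0,\\
\delta_3-\tfrac{9\pi}{16}+\beta_1&\equiv0, & \delta_3-\tfrac{\pi}{16}+\beta_1+\beta_2&\equiv0.\notag
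\end{align}
The solutions have $\beta_2\equiv\pi/2$ and $\beta_1\equiv\pi/8+k\pi/2$ with $k=0,1$.
The matrices multiplying $v_0$ and $v_4$ then become real and diagonal with distinct entries, so $\delta_0\equiv\delta_4\equiv0$.
Therefore, \emph{such a pattern is CP-conserving if and only if}
\begin{align}
\arg v^f_\ell\equiv\chi_f-\frac{\pi\ell^2}{16}+k\,\frac{\pi\ell}{2}\pmod\pi,
\label{eq:two}
\end{align}
\emph{with the same $k\in\{0,1\}$ in both sectors.}
The case $k=0$ is the $T$-charge pattern of Ref.~\cite{KKTU}.
The case $k=1$ comes from combining the same CP transformation with the shift $z\to z+1/2$.
A deviation from the $T$ charges is thus not enough for CP violation.
Every pattern in this basis other than those in Eq.~(\ref{eq:two}) does produce a KM phase for generic magnitudes.

\subsection{All backgrounds at $\tau=\omega$}

We now determine when $\Delta$ vanishes at $\tau=\omega$.
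The result is that \emph{$\Delta\neq0$ if and only if both of the following hold.}
\begin{itemize}
\item[(i)] \emph{For any two fixed points, at least one of $A_Q,A_u,A_d$ contains exactly one of them.}
\item[(ii)] \emph{Either one of the three fluxes is odd, or all three equal 6 and carry the three different nonvanishing pairs of SS phases.}
\end{itemize}
We also show that a CP-conserving pattern exists in all other multi-Higgs backgrounds.

\paragraph{Symmetries.}
We use the basis of $U$ given by
\begin{align}
e_a=e^{4\pi iz\,{\rm Im}z/{\rm Im}\tau}\,\frac{\theta_a(2z)}{\theta_a(0)},\qquad a=2,3,4 .
\end{align}
The shift by $z_a$ exchanges the fixed points in pairs, with $1\leftrightarrow a$.
Up to a common phase, it changes the sign of $e_a$ only.
The rotation $z\to\omega z$ permutes $z_2,z_3,z_4$ cyclically.
It permutes the $e_a$ in the same way, since they are the eigenvectors of the shifts and are all equal to 1 at $z=0$.
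The reflection $\psi(z)\to\overline{\psi(-\bar z)}$ is antilinear, exchanges $z_3$ with $z_4$ and $e_3$ with $e_4$, and fixes $e_2$.

These operations realize all permutations of the four fixed points.
They map the kinetic matrices into each other and preserve $\Delta$.
Up to positive factors, they imply $G_\emptyset=G_{1234}=\one$ and
\begin{align}
G_{1}=\begin{pmatrix}1&g&\bar g\\ \bar g&1&g\\ g&\bar g&1\end{pmatrix},\quad
G_{234}=\begin{pmatrix}1&g'&\bar g'\\ \bar g'&1&g'\\ g'&\bar g'&1\end{pmatrix},\quad
G_{12}=\begin{pmatrix}\alpha&0&0\\0&1&\gamma\\0&\bar\gamma&1\end{pmatrix}.
\label{eq:Gs}
\end{align}
Every other $G_A$ follows by sign changes and cyclic permutations of the $e_a$.
For example, $G_{34}$ is $G_{12}$ with $\gamma\to-\gamma$.

If (i) fails, a transposition of two fixed points preserves all three sets.
The corresponding reflection preserves the three kinetic matrices and the multiplication of wave functions.
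In a basis of $U$ fixed by it, the kinetic matrices are real and $\cM$ is closed under conjugation.
So $\Delta=0$, and a CP-conserving pattern exists.

\paragraph{The kinetic matrices.}
We next compute $g,g',\gamma$ and $\alpha$.
Put $y=e^{2\pi iz}$ and omit the non-holomorphic prefactors.
The $M=4$ modes on $T^2$ are $\psi^j=\sum_{n\equiv j\,(4)}q^{n^2/8}y^n$.
We have $\theta_{3,4}(2z)=\psi^0\pm\psi^2$ and $\theta_2(2z)=\psi^1+\psi^3$.

For the three sets in Eq.~(\ref{eq:Gs}), with $k=|A|$,
\begin{align}
\phi_A\propto\sum_r\epsilon(r)\,q^{r^2/2k}\,y^r .
\end{align}
For $A=\{1\}$, $r$ is half-odd and $\epsilon(r)=\left(\frac{-4}{2r}\right)$, in terms of the Kronecker symbol.
For $A=\{1,2\}$, $r$ is odd and $\epsilon(r)=\left(\frac{-4}{r}\right)$.
For $A=\{2,3,4\}$, $r$ is half-odd and $\epsilon(r)=\left(\frac{12}{2r}\right)$, by the quintuple product identity.
The coefficient of $y^N$ in $\phi_A\psi^j$ is $q^{N^2/2(k+4)}c_j(N)$, where
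\begin{align}
c_j(N)=\sum_{r\equiv N-j\,(4)}\epsilon(r)\,q^{(kN-(k+4)r)^2/8k(k+4)} .
\end{align}
The orthonormality of the modes with flux $k+4$ then gives
\begin{align}
G_A(\psi^j,\psi^{j'})\propto\sum_{N\ {\rm mod}\ (k+4)}\overline{c_j(N)}\,c_{j'}(N).
\end{align}

We write $\sigma_j=G_A(\psi^j,\psi^j)$ and $i\sigma=G_A(\psi^0,\psi^2)$.
Table~\ref{tab:series} lists their expansions in $\rho=|q|=e^{-\pi\sqrt3}$.
For $A=\{1,2\}$, the squared norm of $(\psi^1+\psi^3)/\sqrt2$ is $|\eta(\omega)|^2=\rho^{1/12}(1+\rho-\rho^2+\cdots)^2$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\small
\begin{tabular}{c|c|c|c}
$A$ & $\sigma_0$ & $\sigma_2$ & $\sigma$\\ \hline
$1$ & $2\rho^{1/5}+2\rho^{9/5}$ & $1+2\rho^{4/5}$ & $2\rho^{13/10}+2\rho^{17/10}+2\rho^{5/2}$\\
$12$ & $2\rho^{1/3}$ & $1+2\rho^{4/3}$ & $2\rho^{5/6}+2\rho^{3/2}+2\rho^{17/6}$\\
$234$ & $2\rho^{1/21}+2\rho^{25/21}$ & $2\rho^{4/21}+2\rho^{16/21}-4\rho^{58/21}$ & $-2\rho^{29/42}-2\rho^{65/42}$
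\end{tabular}
\caption{Overlaps at $\tau=\omega$. The omitted terms are of order $\rho^3$ or higher, and add up to less than $5\times10^{-7}$ in each entry.}
\label{tab:series}
\end{table}

At $\tau=\omega$ the three constants $\theta_a(0)$ have equal moduli, and $\arg\theta_4(0)=-\arg\theta_3(0)=\pi/24$.
Hence each of $g,\gamma,g'$ equals
\begin{align}
e^{-i\pi/12}\,\frac{\sigma_0-\sigma_2-2i\sigma}{\sigma_0+\sigma_2}
\end{align}
for the corresponding row, and $\alpha=2|\eta(\omega)|^2/(\sigma_0+\sigma_2)$ for $A=\{1,2\}$.
We obtain
\begin{align}
g&=-0.200663+0.051466\,i, & g'&=0.350767-0.051320\,i,\notag\\
\gamma&=-0.500000+0.099605\,i, & \alpha&=0.965630,
\label{eq:numbers}
\end{align}
with errors below $2\times10^{-6}$ in each real and imaginary part.

\paragraph{Backgrounds satisfying (i) but not (ii).}
A set with two elements determines one of the three ways of pairing the four points, and this pairing is fixed by its SS phases.
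If (ii) fails, all sets have even size and at most two pairings occur.
After a rotation, the only two-element sets are among $\{1,2\},\{3,4\},\{1,3\},\{2,4\}$.
In all three kinetic matrices the $(2,3)$ entry then vanishes, and the $(3,4)$ and $(4,2)$ entries are $0$ or $\pm\gamma$.
The rephasing $e_2\to e^{-i\vartheta}e_2$, $e_3\to e^{i\vartheta}e_3$ with $\vartheta=\arg\gamma$ makes them real.
Thus $\Delta=0$, although no reflection preserves the background.

Before this rephasing, Jacobi's quadratic identity reads $\bar\omega e_2^2+\omega e_3^2+e_4^2=0$.
Afterwards, $\cM$ is therefore defined by $\bar\xi m_{22}+\xi m_{33}+m_{44}=0$, with $\xi=\omega e^{-2i\vartheta}$ and ${\rm Re}\,\xi\simeq-0.79$.
The diagonal entries of $G_f$ are $1$ or $\alpha$, so $G_f\notin\cM$.
Equation~(\ref{eq:Rf}) gives a CP-conserving pattern.

\paragraph{Backgrounds satisfying (i) and (ii).}
A set of odd size singles out one fixed point.
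We sort the backgrounds by the number of odd sets, up to permutations of the fixed points and of the three sectors.
\begin{itemize}
\item Three odd sets must single out three different points.
This gives rows 1--4 of Table~\ref{tab:Delta}, and $8\cdot6\cdot4=192$ backgrounds.
\item Two odd sets must single out different points, and the third set must separate the remaining two.
This gives rows 5--8, and $3\cdot8\cdot6\cdot4=576$ backgrounds.
\item With one odd set, the other two must be two-element sets from different pairings.
This gives rows 9--14, and $3\cdot8\cdot6\cdot4=576$ backgrounds.
\item With no odd set, all three pairings occur.
This gives rows 15 and 16, and $6\cdot4\cdot2=48$ backgrounds.
\end{itemize}
The total is 1392.
Inserting Eqs.~(\ref{eq:Gs}) and (\ref{eq:numbers}) into Eq.~(\ref{eq:Delta}) gives the values in Table~\ref{tab:Delta}.

\begin{table}[h]
\centering
\begin{tabular}{r|ccc|r||r|ccc|r}
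 & $A_Q$ & $A_u$ & $A_d$ & $10^3\Delta$ & & $A_Q$ & $A_u$ & $A_d$ & $10^3\Delta$\\ \hline
1 & 1 & 2 & 3 & 22.7 & 9 & 1 & 12 & 13 & 0.041\\
2 & 1 & 2 & 124 & 5.99 & 10 & 1 & 12 & 24 & 21.5\\
3 & 1 & 134 & 124 & 1.95 & 11 & 1 & 34 & 24 & 2.50\\
4 & 234 & 134 & 124 & 244 & 12 & 234 & 12 & 13 & 142\\
5 & 1 & 2 & 13 & 9.60 & 13 & 234 & 12 & 24 & 12.9\\
6 & 1 & 134 & 13 & 0.28 & 14 & 234 & 34 & 24 & 0.87\\
7 & 1 & 134 & 24 & 29.6 & 15 & 12 & 13 & 14 & 26.5\\
8 & 234 & 134 & 13 & 33.4 & 16 & 34 & 24 & 23 & 134
\end{tabular}
\caption{The sixteen types of backgrounds satisfying (i) and (ii), and their values of $\Delta$ at $\tau=\omega$.}
\label{tab:Delta}
\end{table}

The most delicate case is row 9, where
\begin{align}
C=\frac{i}{100}\begin{pmatrix}
1.874 & -1.744+1.600i & -5.235-7.270i\\
-1.744-1.600i & 1.874 & -5.235+7.270i\\
-5.235+7.270i & -5.235-7.270i & 3.373
\end{pmatrix},
\end{align}
so that $|\det C|\simeq2.4\times10^{-5}$ and ${\rm tr}\,C^\dagger C\simeq0.035$.
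The smallest singular value of $C$ is at least $2|\det C|/{\rm tr}\,C^\dagger C$.
This bound is $1.4\times10^{-3}$ in row 9, and it is larger in the other rows.

The errors in Eq.~(\ref{eq:numbers}) change each kinetic matrix by at most $\varepsilon=6\times10^{-6}$ in operator norm.
All eigenvalues of the matrices (\ref{eq:Gs}) lie between $0.49$ and $1.71$.
Hence $C$ changes by at most
\begin{align}
2\varepsilon\left[2\,\frac{1.71}{0.49}+\left(\frac{1.71}{0.49}\right)^2\right]<3\times10^{-4}.
\end{align}
The exact $C$ is therefore invertible in every row, which completes the classification.

In these 1392 backgrounds, no choice of Higgs basis and VEV phases removes the KM phase for generic magnitudes.
The $T$-symmetry, and every other modular element that could restore CP at $\tau=\omega$, is broken by the boundary conditions.

\subsection{Models with one Higgs pair}

Finally, let each of $A_u$ and $A_d$ contain $A_Q$ or be contained in it.
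Then we can choose the single-mode case of section 3.1 in both sectors.
Multiplication by the Higgs wave function maps the three generations with the smaller flux onto those with the larger flux.
In terms of $U$, this map is a multiple of the identity.
All flavor structure therefore comes from the kinetic terms, as in the mechanism of Ref.~\cite{HS}.

Up to a factor, the squared mass operator on the wave functions of $Q$ is $G_Q^{-1}G_f$ if $A_Q\subset A_f$, and it is the inverse of this matrix if $A_Q\supset A_f$.
The two have the same eigenvectors.
Thus, \emph{a KM phase is present if and only if $\Delta\neq0$}, and it does not depend on the Higgs VEVs.

To count the models, label each fixed point by the list of sets that contain it.
Condition (i) says that the four labels are distinct.
If $A_Q\subset A_u,A_d$, five labels are possible, which gives $5\cdot24$ backgrounds.
Those with $A_Q=\emptyset$ violate (ii), and $4\cdot24$ remain.
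The case $A_Q\supset A_u,A_d$ gives the same number.
The two orderings with $A_Q$ between $A_u$ and $A_d$ give 24 each.
Hence \emph{exactly 240 models with one Higgs pair have a KM phase at $\tau=\omega$.}
They belong to rows 2, 3, 6, 9 and 14.

Row 9 is an example, with quark fluxes $5,6,6$ and Higgs wave functions $\phi_2$ and $\phi_3$.
It is of the same type as Sample II of Ref.~\cite{KNT}, which was evaluated there at ${\rm Im}\,\tau=1$.
At $\tau=\omega$, both $G_Q^{-1}G_u$ and $G_Q^{-1}G_d$ have the eigenvalues $0.548$, $1.130$ and $1.344$.
Their commutator has determinant $\det C/\det G_Q$, with $\det G_Q=0.858$.
Dividing by twice the product of the six eigenvalue differences, we obtain the Jarlskog invariant
\begin{align}
|J|\simeq1.5\times10^{-3}.
\end{align}

This does not contradict the argument of Ref.~\cite{KKTU} for one Higgs pair, which assumes that $T$ acts on the spectrum.
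The single-Higgs models are not realistic.
By the eigenvalue bounds above, the lightest quark of each charge has more than a quarter of the mass of the heaviest.

\section{Conclusion}

We have found the necessary and sufficient condition (\ref{eq:main}) for a pattern of Higgs VEV phases to give no KM phase.
It holds in all three-generation magnetized $T^2/Z_2$ models with multiple Higgs modes, for every $\tau$.
Its derivation uses only the positivity of the kinetic matrices, so it survives corrections to the K\"ahler metric.

In the model with five Higgs pairs, the $T$-charge pattern is one member of a five-parameter family of CP-conserving patterns.
Exactly two members are diagonal in the $T$ basis at $\tau=\omega$.
We have also classified all backgrounds at this fixed point.
In 1392 of them the boundary conditions exclude every CP-conserving pattern, and in 240 models a single Higgs pair is enough for CP violation.
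This identifies all cases in which SS phases and parities supply the other kind of $T$ breaking asked for in Ref.~\cite{KKTU}.

Our results concern the KM phase at tree level, and not the strong CP phase.
Realistic quark masses at $\tau=\omega$ still need a light Higgs mode close to a rank-one direction.
We have not derived that direction from the $\mu$ matrix.
The backgrounds with $\Delta\neq0$ are natural candidates for such a study, because they have no CP-conserving pattern that the light mode would have to avoid.

\end{document}
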